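# Optimizing and Approximately Counting Colorings Parameterized by Cutwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a linear arrangement of cutwidth $\mathrm{ctw}$, the existence of a proper $q$-coloring can be decided in randomized time $O^*(2^{\mathrm{ctw}})$ for every $q$. Counting the colorings exactly is believed to require base $q$. We study approximate counting and optimization, for which, to our knowledge, no base below $q$ was known. We show that both admit a base independent of $q$.

The number of proper $q$-colorings, and more generally the antiferromagnetic Potts partition function, can be approximated within a factor $1\pm\varepsilon$ in randomized time $O^*(2^{\mathrm{ctw}})$ for $q\le4$ and $O^*(2.43^{\mathrm{ctw}})$ for all $q$. Max $q$-Cut and vertex deletion to $q$-colorable graphs can be solved in randomized time $O^*(2^{\mathrm{ctw}})$ for all $q$. Under the Primal Pathwidth SETH, none of these problems admits a base below $2$ for any $q\ge3$.

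The algorithms write the weight of an edge in terms of squared $2\times2$ determinants. For five or more colors, approximate counting can do this only on average, and we show how to carry out the averaging with a small table.

## 1 Introduction

Many NP-hard graph problems can be solved in time $O^*(c^k)$ when the graph comes with a decomposition of width $k$. Since the work of Lokshtanov, Marx, and Saurabh [15], the smallest possible base $c$ has been determined for many problems and width measures. Most of the lower bounds assume the Strong Exponential Time Hypothesis (SETH), for which refutations were announced in October 2026 (see [12]). We therefore use the Primal Pathwidth SETH (pw-SETH) of Lampis [13], a weaker assumption that still stands [18].

The base may depend on which question is asked about the same set of solutions. Graph coloring parameterized by cutwidth is a clear example. The standard dynamic program stores the colors of the left ends of the edges in a cut and takes time $O^*(q^{\mathrm{ctw}})$. Jansen and Nederlof [10] decide $q$-colorability in randomized time $O^*(2^{\mathrm{ctw}})$, whatever $q$ is. They replace the constraint $a\ne b$ by the matrix with entries $a-b$, which has rank two. This changes the weights of the colorings, so it does not count them. Indeed, Groenland, Mannens, Nederlof, and Szilágyi [9] derived from SETH that exact counting needs base $q$. On this evidence, Groenland et al. [8] call the independence of $q$ a fragile phenomenon.

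Two basic tasks lie between deciding and counting: approximating the number of colorings, and minimizing the number of violated constraints. For $q\ge3$ we know of no algorithm for either task that improves on $O^*(q^{\mathrm{ctw}})$. The usual reductions from approximate counting to decision (see [5]) do not help, because they add many parity constraints and destroy the width. For two colors, optimization is understood: Max Cut [3] and Odd Cycle Transversal [2] have base $2$.

**Our contribution.** We show that neither task needs a base that grows with $q$. Table 1 lists the results.

| Problem | Colors | Previous base | New base | Lower bound |
|---|---|---|---|---|
| Approximate counting | $q\in\{3,4\}$ | $q$ | $2$ (Theorem 6) | $2$ |
| Approximate counting | $q\in\{5,6\}$ | $q$ | $2.1$ (Theorem 12) | $2$ |
| Approximate counting | any $q\ge3$ | $q$ | $2.43$ (Theorem 12) | $2$ |
| Max $q$-Cut, vertex deletion | any $q\ge3$ | $q$ | $2$ (Theorem 7) | $2$ |
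| Exact counting | any $q\ge3$ | $q$ | – | $q$ |

*Table 1: Bases for the parameterization by cutwidth. The new algorithms are randomized. The lower bounds assume pw-SETH.*

This determines the optimal base of the optimization problems for every $q\ge3$, and of approximate counting for three and four colors. It also separates approximate from exact counting for every $q\ge3$. For approximate counting with $q\ge5$ we do not determine the base exactly. The algorithms allow lists, vertex weights, and any temperature, and $q$ may be part of the input.

Our basic tool estimates a sum of squared absolute values at the cost of the unsquared dynamic program. Estimators of this kind go back to Godsil and Gutman [7] and were used for counting paths by Brand, Dell, and Husfeldt [4]. We control the variance with a chain of random matrices, as in the tensor-train projections of Rakhshan and Rabusseau [19] and the path-counting algorithm of Panolan, Saurabh, Zehavi, and Xue [17]. Our tables store the color of one vertex and two states per edge, an arrangement that Bojikian et al. [2] obtain for Odd Cycle Transversal by subdividing edges.

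For four colors we combine this with the known fact that the $4\times4$ inequality matrix has complex positive semidefinite rank two [6, 14]. That fails for five colors. Our main technical step replaces the exact representation by a random one that is correct in expectation. Its errors multiply over all edges, and there may be far more edges than the cutwidth. We show that they can be averaged out with only $O^*(1.215^{\mathrm{ctw}})$ additional states.

**Organization.** Section 2 fixes notation. Section 3 presents the estimator and the two algorithms with base $2$. Section 4 treats approximate counting with more colors. Section 5 contains the lower bounds, and Section 6 lists open questions.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. The notation $O^*$ hides factors polynomial in the input size and in $1/\varepsilon$. In our algorithms the degree of this polynomial does not depend on $q$.

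Every input graph $G=(V,E)$ is simple, has $n$ vertices and $m$ edges, and comes with a *linear arrangement* $v_1,\dots,v_n$. The *$i$th cut* is the set of edges between $\{v_1,\dots,v_i\}$ and the other vertices. The *cutwidth* $k=\mathrm{ctw}$ of the arrangement is the largest size of a cut. When we write an edge as $uv$, the vertex $u$ is the earlier one.

We use pw-SETH in its version for bounded-error randomized algorithms.

**Conjecture 1 (pw-SETH [13]).** *There is no $\delta>0$ such that 3-SAT can be solved in time $O^*((2-\delta)^{\mathrm{pw}})$, given a path decomposition of width $\mathrm{pw}$ of the primal graph of the formula.*

We need one standard moment inequality.

**Lemma 2.** *Let $\theta\ge1$ be an integer and $p=1+1/\theta$. Let $Y_1,\dots,Y_R$ be independent and nonnegative, with $\mathbb E Y_i=1$ and $\mathbb E Y_i^p\le\mu$. Then their average $\bar Y$ satisfies $\mathbb E\bar Y^p\le1+\mu R^{-1/\theta}$.*

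*Proof.* Let $Y=\sum_iY_i$. By subadditivity of $\xi\mapsto\xi^{1/\theta}$,
$$Y^p=\sum_iY_iY^{1/\theta}\le\sum_iY_i^p+\sum_iY_i(Y-Y_i)^{1/\theta}.$$
Independence and Jensen's inequality give $\mathbb E Y^p\le R\mu+R^{p}$. Divide by $R^p$. ∎

## 3 Sums of Squared Determinants

In this section we define a class of sums, show how to estimate them, and give two applications.

### 3.1 Problem Setting

We split the arrangement into $L=n+2m$ *steps*. For $i=1,\dots,n$, the steps of $v_i$ are, in this order:

1. one *vertex step*;
2. one *closing step* for each edge to an earlier vertex;
3. one *opening step* for each edge to a later vertex.

The *span* of an edge $e$ is the interval from its opening step $o(e)$ to its closing step $c(e)$. If a span contains an opening step of $v_i$, then its edge is in the $i$th cut. If it contains any other step of $v_i$, then its edge is in the $(i-1)$th cut. This gives the following.

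**Observation 3.** *Every step lies in the spans of at most $k$ edges.*

Let $\zeta=e^{\mathrm i\pi/3}$, and let $K$ be $\mathbb Q(\mathrm i)$ or $\mathbb Q(\zeta)$.

**Definition 4.** A *program* has polynomially many variables. Each variable has a finite domain and a *span*, which is a nonempty interval of steps. The variable is *alive* at the steps of its span. Every step $t$ has a rational *weight* $g_t\ge0$, and every opening or closing step also has a *vector* $a_t\in K^2$. Both are functions of the variables alive at $t$. The *value* of the program is
$$\mathrm{val}=\sum_y\ \prod_{t=1}^Lg_t(y)\ \prod_{e\in E}\bigl|\det\bigl(a_{o(e)}(y),a_{c(e)}(y)\bigr)\bigr|^2,$$
where $y$ ranges over the assignments to all variables. Its *size* $S$ is the maximum, over all steps, of the number of assignments to the variables alive at that step.

We require that weights and vectors can be evaluated in polynomial time. We also require that they have a known common denominator $Q$, and that $Q$, all numerators, and all domain sizes have polynomial bit length. This is immediate for every program below.

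### 3.2 Dynamic Programming

**Lemma 5.** *Given a program of size $S$ and $\varepsilon\in(0,1)$, one can compute in time $O^*(2^kS)$ a random number that lies in $(1\pm\varepsilon)\mathrm{val}$ with probability at least $9/10$.*

*Proof.* For $0\le t\le L$, let $H_t$ be the tensor product of one copy of $\mathbb C^2$ for each edge $e$ with $o(e)\le t<c(e)$. Then $\dim H_t\le2^k$ and $H_0=H_L=\mathbb C$. Let $Y_t$ be the set of variables alive at both $t$ and $t+1$, with $Y_0=Y_L=\emptyset$.

Let $y$ be an assignment to the variables alive at step $t$. We write $y^-$ and $y^+$ for its restrictions to $Y_{t-1}$ and $Y_t$. We define a linear map $T_t(y)\colon H_{t-1}\to H_t$ as follows:

- at a vertex step it is the identity;
- at an opening step it appends the tensor factor $a_t(y)$;
- at a closing step it applies the functional $\det(\,\cdot\,,a_t(y))$ to the factor of the closed edge.

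Each of these maps can be applied with $O(2^k)$ arithmetic operations.

For the analysis only, we define positive semidefinite operators $\Phi_t(s)$ on $H_t$, where $s$ is an assignment to $Y_t$. We set $\Phi_L=1$ and
$$\Phi_{t-1}(s)=\sum_{y:\,y^-=s}g_t(y)\,T_t(y)^*\,\Phi_t(y^+)\,T_t(y).\tag{1}$$
Spans are intervals, so the sequences $(y_1,\dots,y_L)$ with $y_t^+=y_{t+1}^-$ correspond bijectively to the assignments to all variables. For such a sequence, $T_L(y_L)\cdots T_1(y_1)$ is the product of the determinants in Definition 4. Hence $\Phi_0=\mathrm{val}$.

Now we describe the algorithm. Each weight is a sum of polynomially many squares of rationals. To see this, write it as an integer divided by $Q^2$, expand the integer in binary, and note that a power of two is a square or twice a square. We call these rationals the *roots* of the weight.

Let $d=\lceil40L/\varepsilon^2\rceil$. For every $t$ and every assignment $s$ to $Y_t$, we compute $d$ vectors $u_t^1(s),\dots,u_t^d(s)\in H_t$. We start with $u_0^j=1$. For $t\ge1$, let $\Lambda_t(s)$ be the list of vectors
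$$\rho\cdot T_t(y)\,u_{t-1}^j(y^-),$$
where $y^+=s$, $j\in[d]$, and $\rho$ is a root of $g_t(y)$. Each $u_t^j(s)$ is the sum of the vectors in $\Lambda_t(s)$, taken with fresh independent uniform signs. We output $d^{-L-1}\sum_j|u_L^j|^2$.

Each step takes $O^*(2^kS)$ arithmetic operations. The entries of the vectors at step $t$ have denominator $Q^{2t}$, and their bit length grows by a polynomial amount per step. This gives the running time.

For correctness, let
$$Z_t=d^{-t-1}\sum_s\sum_{j=1}^du_t^j(s)^*\,\Phi_t(s)\,u_t^j(s).$$
Then $Z_0=\mathrm{val}$, and $Z_L$ is the output. Condition on the steps before $t$. Fix $s$, and write $\Phi=\Phi_t(s)$ and $\Lambda_t(s)=(f_1,f_2,\dots)$. For $u=\sum_i\pm f_i$, the mean of $u^*\Phi u$ is $\tau(s)=\sum_if_i^*\Phi f_i$. By the Cauchy–Schwarz inequality, its variance is
$$4\sum_{i<i'}\bigl(\operatorname{Re}f_i^*\Phi f_{i'}\bigr)^2\le4\sum_{i<i'}(f_i^*\Phi f_i)(f_{i'}^*\Phi f_{i'})\le2\tau(s)^2.$$
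By (1) we have $\sum_s\tau(s)=d^tZ_{t-1}$. The vectors $u_t^j(s)$ are conditionally independent. So $Z_t$ has conditional mean $Z_{t-1}$ and conditional variance at most
$$d^{-2t-2}\cdot2d\sum_s\tau(s)^2\le\tfrac2d\,Z_{t-1}^2.$$
Therefore $\mathbb E Z_L=\mathrm{val}$ and
$$\mathbb E Z_L^2\le(1+2/d)^L\,\mathrm{val}^2\le(1+\varepsilon^2/10)\,\mathrm{val}^2.$$
If $\mathrm{val}=0$, then $Z_L=0$. Otherwise the claim follows from Chebyshev's inequality. ∎

In all our programs, every vertex $v$ has a variable $x_v\in[q]$ whose span consists of the steps of $v$. Every edge $e$ has a variable $z_e$ that is alive only at $c(e)$. Weights that we do not specify are $1$.

### 3.3 Approximate Counting with at Most Four Colors

> **Potts Partition Function**
>
> **Input:** A graph $G$, an integer $q\ge2$, rationals $h_v(a)\ge0$ for $v\in V$ and $a\in[q]$, rationals $\lambda_e\in[0,1]$ for $e\in E$, and $\varepsilon\in(0,1)$.
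>
> **Task:** With probability at least $3/4$, output a number in $(1\pm\varepsilon)Z$, where
> $$Z=\sum_{x\in[q]^V}w(x),\qquad w(x)=\prod_{v\in V}h_v(x_v)\prod_{uv\in E:\ x_u=x_v}\lambda_{uv}.$$

If all $\lambda_e$ are $0$ and all $h_v(a)$ are $0$ or $1$, then $Z$ is the number of proper list colorings.

**Theorem 6.** *For $q\le4$, Potts Partition Function can be solved in time $O^*(2^{\mathrm{ctw}})$.*

*Proof.* Let
$$\alpha_1=(1,0),\quad\alpha_2=(0,1),\quad\alpha_3=(1,1),\quad\alpha_4=(1,\zeta).$$
Since $|\zeta|=|\zeta-1|=1$, we have $|\det(\alpha_a,\alpha_b)|^2=[a\ne b]$.

The vertex step of $v$ gets weight $h_v(x_v)$. For an edge $e=uv$, let $z_e\in[4]$. The opening step has vector $\alpha_{x_u}$. The closing step has vector $\alpha_{z_e}$ and weight $\lambda_e/3+(1-\lambda_e)[z_e=x_v]$. After summing over $z_e$, the edge contributes
$$\sum_{z\ne x_u}\Bigl(\frac{\lambda_e}{3}+(1-\lambda_e)[z=x_v]\Bigr)=\lambda_e+(1-\lambda_e)[x_u\ne x_v].$$
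So the program has value $Z$ and size at most $16$, and Lemma 5 applies. ∎

### 3.4 Min-Cost Coloring

> **Min-Cost Coloring**
>
> **Input:** A graph $G$, an integer $q\ge2$, and nonnegative integers $c_v(a)$ and $c_e(a)$ in unary, for $v\in V$, $e\in E$, and $a\in[q]$.
>
> **Task:** Compute the minimum $\mathrm{OPT}$, over $x\in[q]^V$, of
> $$\mathrm{cost}(x)=\sum_{v\in V}c_v(x_v)+\sum_{uv\in E:\ x_u=x_v}c_{uv}(x_v).$$

Max $q$-Cut is the case $c_v=0$ and $c_e=1$. For vertex deletion to $q$-colorable graphs, we give the $q$ colors vertex cost $0$ and edge cost $n+1$. We then add one color with vertex cost $1$ and edge cost $0$.

**Theorem 7.** *Min-Cost Coloring can be solved in time $O^*(2^{\mathrm{ctw}})$ with error probability at most $1/10$.*

*Proof.* Let $\eta=q^{-L}/4$. The vertex step of $v$ gets weight $\eta^{c_v(x_v)}$. For an edge $e=uv$, let $z_e\in\{0,1\}$. The opening step has vector $(1,x_u)$. If $z_e=0$, the closing step has vector $(1,x_v)$. If $z_e=1$, it has vector $(0,1)$ and weight $\eta^{c_e(x_v)}$. The program has size at most $2q$.

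After summing over $z_e$, the edge contributes $(x_u-x_v)^2+\eta^{c_e(x_v)}$. This equals $\eta^{c_e(x_v)}$ if $x_u=x_v$, and lies in $[1,q^2]$ otherwise. So a coloring $x$ contributes between $\eta^{\mathrm{cost}(x)}$ and $q^{2m}\eta^{\mathrm{cost}(x)}$, and
$$\eta^{\mathrm{OPT}}\le\mathrm{val}\le q^{n+2m}\eta^{\mathrm{OPT}}=\tfrac14\,\eta^{\mathrm{OPT}-1}.$$
We apply Lemma 5 with $\varepsilon=1/2$. If it succeeds, its output lies in $[\frac12\eta^{\mathrm{OPT}},\frac38\eta^{\mathrm{OPT}-1}]$. These intervals are disjoint for different values of $\mathrm{OPT}$, so the output determines $\mathrm{OPT}$. ∎

## 4 Upper Bounds via Random Embeddings

The proof of Theorem 6 does not extend to five colors. Every matrix that arises there as the contribution of an edge has rank at most four, the real dimension of the space of Hermitian $2\times2$ matrices. The inequality matrix has rank $q$.

We therefore choose the vectors at random, so that each edge has the right weight in expectation. Both ends of an edge must use the same choice. The program will remember an index into a short list of choices, and many edges will share one index. The length of the list is governed by an entropy term, as in Wyner's soft covering [20]. To stop the errors from accumulating, we average along a balanced tree, a device also used for tensor sketches [1].

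### 4.1 Embeddings

**Lemma 8.** *Let $\beta=2.1$ and $q\le6$, or let $\beta=2.43$ and $q$ be arbitrary. There are an integer $\theta\ge1$ and rationals $\gamma>0$ and $\kappa\in(1,\beta/2)$, all depending only on $\beta$, with the following property. One can efficiently sample unit vectors $\alpha_1,\dots,\alpha_q$ from a fixed finite subset of $\mathbb Q(\mathrm i)^2$ such that, for all $a\ne b$, the variable $X=|\det(\alpha_a,\alpha_b)|^2/\gamma$ satisfies*
$$\mathbb E X=1\qquad\text{and}\qquad\mathbb E X^{1+1/\theta}\le\kappa^{1/\theta}.$$

*Proof.* If $X\ge0$ is bounded and has mean $1$, then $(\mathbb E X^{1+1/\theta})^\theta$ tends to $\exp(\mathbb E[X\ln X])$ as $\theta\to\infty$.

For $q\le6$, consider the six unit vectors $(1,0)$, $(0,1)$, and $\frac{1+\mathrm i}2(1,z)$ with $z\in\{\pm1,\pm\mathrm i\}$. We assign them to the colors by a uniformly random injection. The value $|\det|^2$ is $1$ for three pairs of these vectors and $1/2$ for the other twelve. With $\gamma=3/5$, the variable $X$ is $5/3$ with probability $1/5$ and $5/6$ otherwise. So $\mathbb E X=1$, and the limit above is $\frac56\,2^{1/3}<1.05$. We take $\theta$ large enough.

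For arbitrary $q$, first let the vectors be independent and uniform on the unit sphere of $\mathbb C^2$. Then $|\det(\alpha_a,\alpha_b)|^2$ is uniform on $[0,1]$. With $\gamma=1/2$, the limit is $2/\sqrt e<1.214$. Fix $\theta$ with $(\mathbb E X^{1+1/\theta})^\theta<1.214$.

Rational points are dense on the sphere. So the uniform measure is a weak limit of uniform distributions on finite multisets of unit vectors in $\mathbb Q(\mathrm i)^2$. Draw the $\alpha_a$ independently from such a multiset, and let $\gamma=\mathbb E|\det(\alpha_a,\alpha_b)|^2$. The moments involved converge, so some fixed multiset works with $\kappa=1.214$. ∎

We call one sample $(\alpha_1,\dots,\alpha_q)$ an *embedding*. For the rest of this section we fix $\beta,\theta,\gamma,\kappa$ and set $p=1+1/\theta$. We also fix an integer $A\ge1$ with
$$2\kappa^{1+5/A}\le\beta.\tag{2}$$

### 4.2 Bundles

Edges that share an index should have similar spans. The next lemma finds such groups. The *span* of a set of edges is the union of their spans.

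**Lemma 9.** *Let $F$ be a set of edges whose spans have a common step. In polynomial time one can partition $F$ into* bundles*, each with an integer* level *$\ell\ge0$, such that the following hold.*

1. *There are at most $A^2$ bundles of each level.*
2. *Suppose that a step $t$ lies in the spans of exactly $f$ edges of $F$. Then the bundles whose span contains $t$ have at most $(1+4/A)f$ edges in total, and their levels satisfy $2^\ell\le f$.*

*Proof.* Let $\rho(e)$ be the position of $e$ when $F$ is sorted by increasing opening step. Let $\rho'(e)$ be its position when $F$ is sorted by decreasing closing step. The level of $e$ is $\lfloor\log_2\min(\rho(e),\rho'(e))\rfloor$. At most $2^{\ell+1}$ edges have level $\ell$.

Split the edges of level $\ell$ into at most $A$ groups that are consecutive in the order $\rho$, each with at most $\lceil2^{\ell+1}/A\rceil$ edges. Do the same for $\rho'$. The bundles of level $\ell$ are the nonempty intersections of a $\rho$-group with a $\rho'$-group. This gives the first property.

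For the second, assume that $t$ is not later than the common step. The other case is symmetric. The edges whose span contains $t$ are exactly those with $\rho(e)\le f$, and we call them *active*. A bundle whose span contains $t$ has an active edge, so $2^\ell\le f$.

An inactive edge of such a bundle lies in a $\rho$-group with both active and inactive edges. Each level has at most one such group, and that group has fewer than $2^{\ell+1}/A$ inactive edges. Summing over the levels with $2^\ell\le f$ gives at most $4f/A$ inactive edges. ∎

We apply the lemma along a binary tree. Every node $\nu$ has an interval $I_\nu$ of steps, and its *pivot* is a middle step of $I_\nu$. The root has the interval $[L]$. The children of $\nu$ have the nonempty parts of $I_\nu$ before and after the pivot. The nodes whose interval contains a given step form a path from the root, with at most $1+\log_2L$ nodes.

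We assign each edge to the highest node $\nu$ whose pivot lies in its span. The span is then contained in $I_\nu$. We partition the edges assigned to each node by Lemma 9. The edges of a bundle share a step, so the span of a bundle is an interval.

### 4.3 The Algorithm

**Construction.** Besides the variables $x_v\in[q]$ and $z_e\in\{0,1,2\}$, the program has two kinds of variables, which we call *registers*.

- Every node $\nu$ has a register $j_\nu\in[N_\nu]$ with span $I_\nu$. For the root, $N_\nu=N:=\lceil2880\,\theta/\varepsilon^2\rceil^\theta$. For all other nodes, $N_\nu=8^\theta$.
- Every bundle $B$ has a register $r_B\in[R_B]$ with the same span as $B$. If $B$ has level $\ell$, then
$$R_B=\bigl\lceil\kappa^{|B|}(A^22^{\ell+2})^\theta\bigr\rceil.$$

Let $e=uv$ belong to the bundle $B$ at the node $\nu$. The *address* of $e$ is the tuple formed by $r_B$ and the registers of $\nu$ and its ancestors. All of these are alive throughout the span of $e$. For every edge and every value of its address, we sample an independent embedding and store it in a table.

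Let $\alpha$ be the embedding selected by the address of $e$. The opening step of $e$ has vector $\alpha_{x_u}$. The closing step has

- vector $\alpha_{x_v}$ and weight $(1-\lambda_e)/\gamma$ if $z_e=0$;
- vector $(1,0)$ and weight $\lambda_e$ if $z_e=1$;
- vector $(0,1)$ and weight $\lambda_e$ if $z_e=2$.

The vertex step of $v$ has weight $h_v(x_v)$. We let $\widehat Z$ be the value of this random program divided by the number of assignments to the registers.

**Lemma 10.** *The program has size $O^*((\beta/2)^k)$ and can be constructed within this time.*

*Proof.* Fix a step $t$. The variables $x_v$ and $z_e$ alive at $t$ have at most $3q$ assignments. The registers $j_\nu$ alive at $t$ have at most $N\cdot8^{\theta\log_2L}$ assignments, which is polynomial.

Consider a node $\nu$ with $t\in I_\nu$, and suppose that $t$ lies in the spans of $f=f_\nu$ of its edges. If $f=0$, then no bundle register of $\nu$ is alive. Otherwise, by Lemma 9, at most $A^2(1+\log_2f)$ are alive, and their number of assignments is at most
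$$\kappa^{(1+4/A)f}\cdot\bigl(2(4A^2f)^\theta\bigr)^{A^2(1+\log_2f)}\le C\,\kappa^{(1+5/A)f}.$$
Here $C\ge1$ is a constant. It exists because the second factor on the left is $2^{O(1+\log^2f)}$ and $\kappa>1$.

By Observation 3, $\sum_\nu f_\nu\le k$. So all bundle registers alive at $t$ have at most $C^{1+\log_2L}\kappa^{(1+5/A)k}$ assignments, and (2) gives the bound on the size. The number of embeddings sampled for one edge is at most the size of the program. ∎

**Lemma 11.** *With probability at least $9/10$, we have $|\widehat Z-Z|\le\varepsilon Z/3$.*

*Proof.* Fix a coloring $x$ and an assignment to the registers. Since $\alpha_{x_u}$ is a unit vector, summing over $z_e$ shows that the edge $e=uv$ contributes
$$\lambda_e+(1-\lambda_e)\,|\det(\alpha_{x_u},\alpha_{x_v})|^2/\gamma.$$
If $x_u=x_v$, this is exactly $\lambda_e$, and we set $X_e=1$. Otherwise we let $X_e$ be this contribution. In both cases, Lemma 8 and convexity give $\mathbb E X_e=1$ and $\mathbb E X_e^p\le\kappa^{1/\theta}$. For the fixed $x$, the variables $X_e$ for different edges or different addresses are independent.

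Let $W(x)$ be the average of $\prod_eX_e$ over all assignments to the registers. Then
$$\widehat Z=\sum_xw(x)W(x).\tag{3}$$

We expand $W(x)$ along the tree. Let $\pi$ be an assignment to the registers of the proper ancestors of a node $\nu$, and define
$$W_\nu(\pi)=\frac1{N_\nu}\sum_{j=1}^{N_\nu}\ \prod_{B\text{ at }\nu}\Bigl(\frac1{R_B}\sum_{r=1}^{R_B}\prod_{e\in B}X_e(\pi,j,r)\Bigr)\prod_{\nu'\text{ child of }\nu}W_{\nu'}(\pi,j).$$
At the root this equals $W(x)$. In every sum and every product in this expression, different terms depend on disjoint sets of embeddings, so they are independent. In particular, $\mathbb E W_\nu(\pi)=1$.

We claim that
$$\mathbb E W_\nu(\pi)^p\le1+8N_\nu^{-1/\theta},\tag{4}$$
and prove this by induction from the leaves. By Lemma 2, the factor of a bundle $B$ of level $\ell$ has $p$th moment at most
$$1+\kappa^{|B|/\theta}R_B^{-1/\theta}\le1+A^{-2}2^{-\ell-2}.$$
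There are at most $A^2$ bundles of each level at $\nu$. So the product of their factors has $p$th moment at most $\exp(\sum_{\ell\ge0}2^{-\ell-2})=e^{1/2}<2$.

By induction and $N_{\nu'}=8^\theta$, each of the at most two children contributes a factor with $p$th moment at most $2$. Hence the summand for each $j$ has $p$th moment at most $8$. Another application of Lemma 2 gives (4).

If $Z=0$, then $\widehat Z=0$ by (3). Otherwise $Y=\widehat Z/Z$ is a convex combination of the variables $W(x)$. Thus $\mathbb E Y=1$, and by convexity $\mathbb E Y^p\le1+8N^{-1/\theta}$.

Let $\varphi(\xi)=\xi^p-1-p(\xi-1)$ for $\xi\ge0$. This function is convex, with $\varphi(1)=\varphi'(1)=0$ and $\varphi''\ge1/(2\theta)$ on $(0,2]$. So it is nonnegative, and $\varphi(\xi)\ge\varepsilon^2/(36\theta)$ whenever $|\xi-1|\ge\varepsilon/3$. We also have $\mathbb E\varphi(Y)\le8N^{-1/\theta}$. Markov's inequality now gives
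$$\Pr\bigl[|Y-1|\ge\varepsilon/3\bigr]\le\frac{288\,\theta}{\varepsilon^2N^{1/\theta}}\le\frac1{10}.\qquad∎$$

**Theorem 12.** *Potts Partition Function can be solved in time $O^*(2.1^{\mathrm{ctw}})$ for $q\le6$, and in time $O^*(2.43^{\mathrm{ctw}})$ for arbitrary $q$.*

*Proof.* We construct the program and estimate its value by Lemma 5 with accuracy $\varepsilon/3$. We divide the result by the number of assignments to the registers. By Lemma 10 this takes time $O^*(2^k(\beta/2)^k)=O^*(\beta^k)$. By Lemmas 5 and 11, with probability at least $4/5$ the output lies between $(1-\varepsilon/3)^2Z\ge(1-\varepsilon)Z$ and $(1+\varepsilon/3)^2Z\le(1+\varepsilon)Z$. ∎

The color of a vertex can be fixed by changing $h_v$, which does not affect the cutwidth. The standard reduction from sampling to counting [11] therefore applies. If $Z>0$, we can sample from the distribution $w/Z$ up to total variation distance $\varepsilon$, within the time bounds of Theorems 6 and 12.

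## 5 Lower Bounds

Under SETH, the bounds in this section for deciding and exactly counting colorings are due to [10] and [9]. We include short proofs from pw-SETH, using standard gadgets.

### 5.1 Approximate Counting and Optimization

**Theorem 13.** *Assume pw-SETH, and let $q\ge3$ and $\delta\in(0,1)$. None of the following can be done in time $O^*((2-\delta)^{\mathrm{ctw}})$: approximating the number of proper $q$-colorings within a factor $1\pm1/2$, solving Max $q$-Cut, or solving vertex deletion to $q$-colorable graphs.*

**Construction.** Let $\psi$ be a 3-CNF formula with a path decomposition of width $\mathrm{pw}$. We may assume that the variables within each clause are distinct. For each clause we choose a bag containing its variables, and we order the clauses $C_1,C_2,\dots$ by these bags.

For every clause $C_j$ we create a *block* with the following vertices. Some of them have lists of allowed colors.

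- A clique $P_j=\{p_j^1,\dots,p_j^q\}$.
- For every variable $z$ of $C_j$, two adjacent *literal vertices* $z_j$ and $\bar z_j$, both with list $\{1,2\}$.
- A vertex $y_j$ with list $\{1,\dots,|C_j|\}$.
- For the $i$th literal of $C_j$, a path from its literal vertex to $y_j$. In order, the inner vertices have lists $\{2,3\},\{1,3\}$ if $i=1$, lists $\{2,3\},\{2,3\}$ if $i=2$, and the single list $\{2,3\}$ if $i=3$.

We join each vertex of the block that has a list to $p_j^a$ for every color $a$ outside that list. We join $p_j^a$ to $p_{j+1}^b$ for all $a\ne b$. Finally, if $C_j$ and $C_{j'}$ are consecutive occurrences of a variable $z$, we add the *link* $\bar z_jz_{j'}$. Call the resulting graph $G$.

**Lemma 14.** *The graph $G$ is $q$-colorable if and only if $\psi$ is satisfiable. Listing the blocks in order gives an arrangement of cutwidth $\mathrm{pw}+O(q^2)$.*

*Proof.* In a proper coloring, all cliques $P_j$ are colored alike. After renaming the colors, $p_j^a$ has color $a$, so the lists are enforced. The links force all vertices $z_j$ of one variable to have the same color. Reading color $1$ as true, the valid colorings of the literal vertices correspond to truth assignments.

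The inner vertices of the $i$th path can be colored unless its literal vertex has color $2$ and $y_j$ has color $i$. So the rest of block $j$ can be colored exactly when some literal of $C_j$ is true.

A block has at most $q+12$ vertices. A cut directly after a vertex of block $j$ therefore contains $O(q^2)$ edges other than links. Every link in the cut belongs to a variable in the bag of $C_j$. Each such variable contributes at most one link, or at most two if it occurs in $C_j$. ∎

*Proof of Theorem 13.* An algorithm for any of the three tasks decides whether $G$ is $q$-colorable. By Lemma 14, it would solve 3-SAT in time $O^*((2-\delta)^{\mathrm{pw}})$. ∎

### 5.2 Exact Counting

Lampis [13] showed that, under pw-SETH, $q$-Coloring cannot be solved in time $O^*((q-\delta)^{\mathrm{pw}})$ for any $q\ge3$ and $\delta\in(0,1)$, even when a path decomposition of width $\mathrm{pw}$ is given.

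**Theorem 15.** *Assume pw-SETH, and let $q\ge3$ and $\delta\in(0,1)$. Proper $q$-colorings cannot be counted exactly in time $O^*((q-\delta)^{\mathrm{ctw}})$.*

*Proof.* Let $G$ be a graph without isolated vertices, given with a path decomposition of width $\mathrm{pw}$. Order its edges by bags containing them. For $\ell\ge1$ we build a graph $G_\ell$. Every edge $e=uv$ gets two adjacent copies $u_e,v_e$ of its ends. Consecutive copies of the same vertex are joined by a path with $2\ell$ edges.

We list the pairs of copies in the order of their edges. The inner vertices of each path are placed, in path order, directly after the pair containing its first end. As in Lemma 14, the cutwidth is $\mathrm{pw}+O(1)$.

If the ends of a path have colors $a$ and $b$, its inner vertices have $s_\ell+[a=b]$ proper colorings, where $s_\ell=((q-1)^{2\ell}-1)/q$. So $G_\ell$ has $P(s_\ell)$ proper colorings, for a polynomial $P$ of degree at most $2m$ that does not depend on $\ell$. The value $P(0)$ is the number of proper colorings of $G$.

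The numbers $s_\ell$ are distinct, so the counts for $\ell\le2m+1$ determine $P(0)$ by interpolation. An algorithm as in the statement would thus solve $q$-Coloring in time $O^*((q-\delta)^{\mathrm{pw}})$. ∎

## 6 Conclusion

We have shown that colorings can be optimized, approximately counted, and approximately sampled in single-exponential time in the cutwidth, with a base that does not depend on the number of colors. Under pw-SETH, the base $2$ is optimal for optimization with any $q\ge3$ and for approximate counting with $q\in\{3,4\}$.

The main remaining question is whether approximate counting admits base $2$ for $q\ge5$. We have no reason to think that $2.1$ and $2.43$ are best possible, and the polynomial factors in Theorem 12 have large degree. It would also be interesting to classify approximate counting at the other points of the Tutte plane, as Mannens and Nederlof [16] did for exact evaluation at integer points.
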